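# THE SIZE OF AN OPTIMAL SCAN STATISTIC: APPROXIMATING SETS VERSUS CONVEX PROGRAMMING

Claude

*Autonomous unpublished manuscript*

We study how large a scan statistic must be in order to detect clusters of a given strength in the Bernoulli model with $N$ locations. The statistic may be any linear or semidefinite program that rejects the noiseless signal. For every design and every class of clusters, we show that a program of size $r$ that succeeds at strength $K$ can be replaced by a Bonferroni scan over $r^{1+\varepsilon}$ windows, up to factors polynomial in $K$ and $\log(rN)$. Thus approximating sets are universal for near-optimal detection by convex programming. We then determine the tradeoff between size and strength for ellipses, rotated rectangles and convex sets of area $s$ under the uniform design in the plane. The least size is $(sK)^{-2}$ up to logarithmic factors, and an explicit algorithm attains it. Hence near-optimal detection of small ellipses requires almost quadratic size, whereas almost linear size suffices for axis-parallel rectangles. In dimension $d$ the exponent is $d$. The lower bounds use no hardness assumption.

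**1. Introduction and overview of results.** Suppose that each of $N$ locations carries an independent binary label, with success probability $p$ inside an unknown region $R$ and $q$ outside. We wish to test $p=q$ against $p>q$, where $R$ belongs to a given class. For axis-parallel rectangles and a design with weakly dependent marginals, Walther (2010) obtained optimal detection in almost linear time by scanning a sparse approximating set of windows. At the end of his Section 3 he surmised that this is typical of related problems: one approximating set should give optimality and speed, and be small enough for calibration by Boole's inequality. Two examples show what is at stake.

EXAMPLE 1. A disease cluster along a river or a road is elongated and has no preferred orientation. Such shapes motivate the elliptic scan of Kulldorff et al. (2006). There are about $s^{-2}$ substantially different ellipses of area $s$, compared with about $s^{-1}$ axis-parallel rectangles. This count does not settle the computational cost, since dynamic programming can maximize over exponentially many windows in polynomial time.

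EXAMPLE 2. For complicated classes one often replaces the scan by a convex relaxation; see, for example, Sharpnack, Krishnamurthy and Singh (2013). A relaxation searches a continuum of weighted windows, and it might be both small and powerful when no small approximating set exists.

Approximating sets have been developed for many classes; see Arias-Castro, Donoho and Huo (2005), Arias-Castro, Candès and Durand (2011), Sharpnack and Arias-Castro (2016) and Walther and Perry (2022). Less is known about lower bounds. Backurs, Dikkala and Tzamos (2016) and Matheny and Phillips (2021) give conditional bounds for evaluating a scan accurately on worst-case data. Ma and Wu (2015) and Choi, Patil and Rinaldo (2026) give conditional bounds for detection. These separate polynomial from superpolynomial time, and so do not apply to Example 1. The tradeoff between size and accuracy of particular relaxations was studied by Chandrasekaran and Jordan (2013).

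We consider all linear and semidefinite formulations at once and obtain the following results:

- For any class and any design, if a convex program of polynomial size $r$ detects at polylogarithmic strength, then so does a Bonferroni scan over about $r^{1+\varepsilon}$ members of the class.
- For ellipses of area $s$, detection at strength $K$ requires size $(sK)^{-2}$ up to logarithms, and this size suffices. If $s=N^{-3/4}$, then a program of almost linear size needs strength $N^{1/4-o(1)}$, although strength of order $\log N$ is detectable.
- In dimension $d$, near-optimal detection of ellipsoids of volume $s=N^{-\beta}$ requires size $N^{d\beta+o(1)}$, and this size suffices.

So Walther's surmise holds, up to the stated losses, whenever a small convex program succeeds, and it fails for ellipses. Optimality is understood up to logarithmic factors throughout. The lower bounds concern the procedures defined in Section 2, not arbitrary algorithms.

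**2. Convex tests and approximating sets.** We condition on the locations and code the labels as $\xi\in\{-1,1\}^N$, $N\ge2$. An alternative is identified with its mean vector $x=\mathbb E_x\xi$, and $|x|^2=\sum x_i^2$ is its *strength*. For the lower bounds we let the test know that $q=1/2$. Then the null hypothesis is $x=0$, and a cluster $R$ has $x=2(p-q)1_R$. The letters $c,C$ denote positive constants that may change from line to line. They are universal, except for a dependence on the dimension $d$ where one is present.

A *convex test of size $r$* is an acceptance region
$$A=\{y\in\mathbf R^N:\ H(y,z)\succeq0\text{ for some }z\}\qquad\text{with}\quad \mathbb P_0(\xi\in A)\ge0.9,$$
where $H$ is an affine map into the symmetric $r\times r$ matrices. The test is *linear* if $H$ is diagonal. The number of auxiliary variables $z$ is unrestricted, and $H$ may depend on the locations in any way. The test *resolves* $x\in\mathbf R^N$ if $x\notin A$.

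A scan of $r$ weighted window sums, each with its own critical value, is linear of size $r$. A dynamic program that combines affine forms by $r$ binary maxima and nonnegative combinations is linear of size $O(r)$, as one sees by introducing a variable for each intermediate value. Thresholding a semidefinite relaxation with an $r\times r$ matrix variable gives size at most $r+1$, by duality.

To resolve $x$ is to have a weighted window whose expected score reaches its critical value. This is the usual way to establish the power of a scan. Up to constants, it says that the expected test statistic exceeds a fixed multiple of the critical value:

PROPOSITION 1. *Let $A$ be a convex test and let $T(y):=\inf\{u>0:y\in uA\}$ be the corresponding statistic.*

1. *$T(x)\le\mathbb E_xT(\xi)\le T(x)+6$ for $x\in[-1,1]^N$. In particular, $A$ resolves $x$ if $\mathbb E_xT(\xi)>7$.*
2. *If $A$ resolves $x$ and $u\ge1$, then $A$ resolves $ux$. If moreover $ux\in[-1,1]^N$, then the power against $ux$ is at least $1-\exp(-(u-1)^2/36)$.*

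We call $\mathcal W\subset\mathbf R^N\setminus\{0\}$ a *$\tau$-approximating set* for $\mathcal X$ if every $x\in\mathcal X$ satisfies $|\langle w,x\rangle|\ge\tau|w||x|$ for some $w\in\mathcal W$. By the inequalities of Hoeffding and Boole, the Bonferroni scan with acceptance region
$$\max_{w\in\mathcal W}|\langle w,y\rangle|/|w|\le\sqrt{2\log(20\,\#\mathcal W)}\tag{1}$$
is a linear test of size $2\#\mathcal W$. It resolves each direction in $\mathcal X$ at every strength above $2\tau^{-2}\log(20\,\#\mathcal W)$. Our first theorem is a converse.

THEOREM 1. *Suppose that a convex test of size $r$ resolves every element of $\mathcal X\subset\{x:|x|^2\le K\}$, where $1\le K\le N$.*

(a) *For $\varepsilon\in(0,1]$ put $\kappa:=\lceil(CK^2\log^6(rN))^{1+1/\varepsilon}\rceil$. Then $\mathcal X$ contains a $\kappa^{-1}$-approximating set with at most $\kappa r^{1+\varepsilon}$ elements.*

(b) *If the test is linear, then $\mathcal X$ has a $c/(\sqrt K\log(rN))$-approximating set with at most $r+1$ elements.*

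No assumption is made on the design or on the shapes. By (b), the scan (1) reproduces the entire tradeoff of linear and dynamic programming, up to a factor $C\log^3(rN)$ in strength. Part (a) determines the exponent of near-optimal detection for semidefinite programming.

COROLLARY 1. *Let $\mathcal X_N\subset\mathbf R^N$ be any sets of directions and let $a\ge0$. Convex tests of size at most $N^{a+o(1)}$ can resolve $\mathcal X_N$ at strength $N^{o(1)}$ if and only if $\mathcal X_N$ has $N^{-o(1)}$-approximating sets with at most $N^{a+o(1)}$ elements.*

**3. Optimality.** Now let the locations $X_1,\dots,X_N$ be i.i.d. uniform on $[0,1]^d$. Let $\mathcal C(s)$ be any one of the following classes of subsets of the cube with volume $s$: ellipsoids, rectangular boxes of arbitrary orientation, or convex sets. Put
$$x_R:=\sqrt{K/(Ns)}\;(1_R(X_i))_{i\le N},$$
so that $K=4Ns(p-q)^2$. For $q=1/2$ and small $s$ and $p-q$, this is asymptotically the quantity $ND$ of Walther (2010). Denote by $r^*(s,K)$ the least size of a convex test that resolves $x_R$ for all $R\in\mathcal C(s)$.

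THEOREM 2. *Let $d=2$ and $C\log^3N\le K\le\min\{1/s,\ cNs/\log^3N\}$. With probability tending to one, uniformly in $s$ and $K$,*
$$\frac{c}{(sK)^2\log^7N}\le r^*(s,K)\le\frac{C\log^7N}{(sK)^2}.$$

The upper bound is attained by the algorithm of Section 4, which does not need to know $q$. By Proposition 1, $r^*$ is nonincreasing in $K$. Hence for $s=N^{-\beta}$, $0<\beta<1$, detection at polylogarithmic strength requires size $N^{2\beta-o(1)}$. The next theorem gives the exponent in every dimension.

THEOREM 3. *Fix $d\ge2$ and $\beta\in(0,1)$, and let $C\log N\le K=N^{o(1)}$. Then*
$$\frac{\log r^*(N^{-\beta},K)}{\log N}\to d\beta\qquad\text{in probability}.$$

Theorem 1(a) and both lower bounds follow from one inequality.

THEOREM 4. *Let a convex test of size $r$ resolve $x_1,\dots,x_M$, where $|x_a|^2\le K$ and $1\le K\le N$. Put $\theta_a:=x_a/|x_a|$.*

(a) *For an integer $j\ge1$, let $\lambda_j$ be the largest eigenvalue of the matrix $(\langle\theta_a,\theta_{a'}\rangle^j)_{a,a'}$. Then*
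$$M\le r\,\lambda_j\,K^{\max(1,2j-2)}\,(Cj\log(jrN))^{3j}.$$

(b) *Let $\lambda^\circ$ be the largest eigenvalue of $(\sum_{i\ne k}\theta_{ai}\theta_{ak}\theta_{a'i}\theta_{a'k})_{a,a'}$. If $\max_{a,i}x_{ai}^2\le c/\log^3(rN)$, then*
$$M\le C\,r\,\lambda^\circ K^2\log^5(rN).$$

The idea is as follows. Each resolved alternative yields an affine function that is nonnegative on $A$, and the program expresses all of these functions as sums of squares formed from one matrix-valued function. A nonconstant affine function is not a sum of squares of polynomials. The matrix-valued function must therefore have a sizable $j$th derivative in the direction of each alternative. But it can be chosen so that its whole $j$th derivative has squared norm about $r$. If the tensors $\theta_a^{\otimes j}$ are nearly orthogonal, this leaves room for only about $r$ alternatives.

*Comparison with bounds for extended formulations.* Our notion of size goes back to Yannakakis (1991) and, for semidefinite programs, to Gouveia, Parrilo and Thomas (2013). Fawzi (2018) and Brown-Cohen and Raghavendra (2019) prove average-case bounds for linear programs, and Theorem 1(b) is in the spirit of Fawzi's use of hypercontractivity. Lee, Raghavendra and Steurer (2015) prove superpolynomial bounds for semidefinite relaxations of constraint satisfaction problems, which Kothari and Lin (2026) strengthen to nearly exponential ones. Lemma 4 below is a Gaussian form of the smoothing construction of Kothari and Lin, who also bound the derivatives of the resulting factor. Those two papers transfer sum-of-squares lower bounds to worst-case instances by means of pattern matrices. Theorem 4 applies to arbitrary vectors under random noise, and its powers of $r$ and $K$ are exact enough to match the upper bound in Theorem 2.

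*What is not covered.* A statistic such as $\chi^2$ can have power through a shift that is a vanishing fraction of its critical value. It then does not resolve the alternative, and our bounds say nothing about that range. Some restriction of this kind is to be expected. On $\{-1,1\}^N$, a Boolean circuit with $r$ gates can be expressed by $O(r)$ linear inequalities, so a superlinear bound that assumed only power would be a superlinear circuit lower bound.

**4. Algorithm.** We use the recursive digital lines of Götz and Druckmüller (1996) and Brady (1998), at a resolution chosen from $s$ and $K$. Let $C_1$ be a large constant and let $n$ be the power of two for which $\sigma:=1/n$ satisfies
$$\frac{sK}{2C_1\log^3N}<\sigma\le\frac{sK}{C_1\log^3N}.\tag{2}$$
Divide the square into $n\times n$ pixels, and regard pixels outside the square as empty. For integers $0\le\ell\le\log_2n$, a column $i\in[0,n)$ divisible by $2^\ell$, a row $a$ and a rise $|h|\le2^\ell$, define $D_0(i,a,h)$ to be the pixel $(i,a)$ and
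$$D_\ell(i,a,h):=D_{\ell-1}(i,a,h')\cup D_{\ell-1}(i+2^{\ell-1},a+h',h'),\qquad h':=\lfloor h/2\rfloor.$$
A *window* $W$ is the union of $D_\ell(i,a,h)$ over $n2^{-\ell}$ consecutive values of $a$. Its area is at most $\sigma$. Write $\#W$ for the number of locations in $W$ and $\bar\xi$ for the average label.

1. For each pixel, record the number of locations and the sum of $\xi_k-\bar\xi$ over them.
2. For $\ell=1,\dots,\log_2n$, obtain these two totals for every $D_\ell(i,a,h)$ from its two halves.
3. Obtain the totals for all windows from cumulative sums over $a$.
4. Reject if $\sum_{X_k\in W}(\xi_k-\bar\xi)>3\sqrt{\#W\log N}$ for some $W$.
5. Repeat with the two axes interchanged.

PROPOSITION 2. *Under the conditions of Theorem 2 and for large $N$, this test uses $O((sK)^{-2}\log^7N)$ windows, takes $O(N+(sK)^{-2}\log^7N)$ steps, and has level at most $1/N$ for every $q$. With probability tending to one, the locations are such that it resolves $x_R$ for every convex $R$ of area $s$, and has power at least $1-1/N$ for all such $R$ and all $q<p$ with $4Ns(p-q)^2\ge K$.*

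**5. Proofs.** For a convex test $A$, let $Q\subset A$ be the convex hull of $A\cap(-A)\cap\{-1,1\}^N$. Throughout, $Z\sim\mathcal N(0,I_N)$ and $G\sim\mathcal N(0,2I_N)$.

LEMMA 1. *$Q$ is the unit ball of a norm with $\mathbb E_0\|\xi\|_Q\le3$. For every $x\notin A$ there is a $w$ with $\langle w,x\rangle=1$, $\langle w,\cdot\rangle\le1$ on $A$, and $|w|^2\le18$. If $L\ge\log(2N)$, then $\mathbb P(\|G\|_Q>15\sqrt L)\le e^{-L}$.*

PROOF. The symmetric polytope $Q$ contains at least 80% of the vertices of the cube, while a proper subspace contains at most half. So $Q$ is the unit ball of a norm. The Khintchine–Kahane inequality of Latała and Oleszkiewicz (1994) states that $\mathbb E_0\|\xi\|^2\le2(\mathbb E_0\|\xi\|)^2$ for every norm. By the Paley–Zygmund inequality, $\|\xi\|_Q$ exceeds one third of its mean with probability at least $2/9>0.2$. Hence its mean is at most 3.

Any $w$ with $\langle w,\cdot\rangle\le1$ on $Q$ satisfies $|w|^2=\mathbb E_0\langle w,\xi\rangle^2\le\mathbb E_0\|\xi\|_Q^2\le18$. Since $0$ is interior to $A$, the second claim follows by separation. It also follows that the norm is $\sqrt{18}$-Lipschitz. Conditioning on the $|Z_i|$ and using the contraction principle gives $\mathbb E\|Z\|_Q\le3\mathbb E\max_i|Z_i|\le3\sqrt{2L}$. By Gaussian concentration, $\|Z\|_Q\le(3\sqrt2+6)\sqrt L$ with probability at least $1-e^{-L}$. Multiply by $\sqrt2$. $\square$

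PROOF OF PROPOSITION 1. $T$ is sublinear and $T\le\|\cdot\|_Q$. Symmetrization and contraction give $\mathbb E_x\|\xi-x\|_Q\le2\mathbb E_0\|\xi\|_Q\le6$. Together with Jensen's inequality this proves part 1. For part 2, take $w$ from Lemma 1. Then $\langle w,\xi\rangle$ has mean $u$ under $ux$ and is at most 1 on $A$, so Hoeffding's inequality applies. Finally, $ux\notin A$ because $A$ is convex and contains $0$. $\square$

PROOF OF THEOREM 1(a). Let $\mathcal W\subset\mathcal X$ be maximal subject to $|\langle w,w'\rangle|\le|w||w'|/\kappa$ for distinct elements. By maximality it is $\kappa^{-1}$-approximating. Write $\Lambda:=CK^2\log^6(rN)\ge e$, and let $j\ge1$ be least with $(\kappa/\Lambda)^j>r$. Since $\kappa/\Lambda\ge e$, we have $j\le1+\log r$.

Suppose that $\mathcal W$ contains $M=\kappa^j$ elements. For these $\lambda_j\le1+M\kappa^{-j}=2$, so Theorem 4(a) gives $\kappa^j\le r\Lambda^j$ if the constant in $\Lambda$ is large. This contradicts the choice of $j$. As $\kappa\le(\kappa/\Lambda)^{1+\varepsilon}$, we conclude that
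$$\#\mathcal W<\kappa\cdot\kappa^{j-1}\le\kappa\,(\kappa/\Lambda)^{(j-1)(1+\varepsilon)}\le\kappa r^{1+\varepsilon}.\qquad\square$$

PROOF OF COROLLARY 1. Sufficiency follows from (1). For necessity we may assume $K\ge1$. Then $\Lambda=N^{o(1)}$, and we apply Theorem 1(a) with $\varepsilon=(\log\Lambda/\log N)^{1/2}$. $\square$

PROOF OF THEOREM 2. The upper bound is contained in Proposition 2. For the lower bound we may assume $r\le N^2$, since $s\ge1/N$.

Let $(a_0,a_1)$ range over the points of $s\mathbf Z^2$ in $[1/4,1/2]\times[0,1/4]$. For each, let $R$ be the ellipse (or rectangle) of area $s$ whose long axis is the segment of the line $v=a_0+a_1u$ over $1/4\le u\le3/4$. There are of order $s^{-2}$ such sets. For large $N$ each lies in the unit square and in the strip $|v-a_0-a_1u|\le2s$. Since $Ns\ge\log^6N$, Chernoff's bound shows that, with probability tending to one, all of them satisfy $Ns/2\le\#R\le2Ns$. Then $|x_R|^2\le2K$.

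Consider two points whose first coordinates differ by $h$. If both lie in $R$, then $a_1$ is confined to an interval of length $8s/h$, and given $a_1$ there are at most five choices of $a_0$. So at most $C/\max(h,s)$ of our sets contain both points. The matrix in Theorem 4(b) has the nonnegative entries
$$\frac1{\#R\,\#R'}\sum_{i\ne k}1(X_i,X_k\in R\cap R').$$
Its row sum at $R$ is therefore at most
$$\Sigma_R:=\frac C{(Ns)^2}\sum_{i\ne k}\frac{1(X_i,X_k\in R)}{\max(|X_{i1}-X_{k1}|,s)}.$$
The first coordinate of a uniform point in $R$ has density at most 4, whence $\mathbb E\Sigma_R\le C\log N$. By Markov's inequality, with probability at least $1-C/\log N$, at least half of the sets have $\Sigma_R\le\log^2N$. Retaining only these gives $M\ge cs^{-2}$ and $\lambda^\circ\le\log^2N$.

These events do not depend on the test. The nonzero coordinates of $x_R$ have square $K/(Ns)\le c/\log^3N$, so Theorem 4(b) yields $cs^{-2}\le CrK^2\log^7N$. $\square$

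LEMMA 2. *There is a family of at most $Cs^{-d}\log^d(C/s)$ pairs $(R^-,R^+)$ of convex subsets of $[0,1]^d$, with volumes in $[cs,Cs]$, such that every convex $R\subset[0,1]^d$ of volume $s$ satisfies $R^-\subset R\subset R^+$ for some pair.*

PROOF. By John's theorem, $R$ lies between an open ellipsoid and the closure of its $d$-fold dilate. Apply the Cholesky decomposition with diagonal pivoting to the covariance matrix of this ellipsoid. After a permutation of the coordinates, the ellipsoid is $\{\sum_i f_i(y)^2/\omega_i^2<1\}$, where
$$f_i(y)=y_i+t_{i0}+\sum_{1\le k<i}t_{ik}y_k,\qquad|t_{ik}|\le C,\qquad\omega_i\le1,\qquad cs\le\prod_i\omega_i\le Cs.$$
Let $h_i$ be the power of two in $(\omega_i/(4\sqrt d),\omega_i/(2\sqrt d)]$. Round each $t_{ik}$ to the nearest multiple of $h_i/d$. This gives $\tilde f_i$ with $|\tilde f_i-f_i|\le h_i/2$ on the cube. Within the cube, take $R^-:=\bigcap_i\{|\tilde f_i|\le h_i\}$ and $R^+:=\bigcap_i\{|\tilde f_i|\le Ch_i\}$.

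Then $\bigcap_i\{|f_i|\le h_i/2\}\subset R^-\subset R\subset R^+$, and the volume bounds follow because both systems of forms have determinant one. There are at most $C\log^d(C/s)$ choices of $(h_i)$. For each there are at most $\prod_i(C/h_i)^i\le Cs^{-d}$ choices of coefficients. $\square$

PROOF OF THEOREM 3. Put $s=N^{-\beta}$. With probability tending to one, all pairs in Lemma 2 have $\#R^-\ge cNs$ and $\#R^+\le CNs$. The indicators of the $R^-$ then form a $c$-approximating set, and (1) gives the upper bound.

For the lower bound fix $0<\gamma<\min(\beta,1-\beta)$ and put $h:=sN^\gamma$. Consider the hyperplanes $y_d=a_0+\sum_{k=1}^{d-1}a_ky_k$ with coefficients in $h\mathbf Z^d\cap([1/4,1/2]\times[0,1/(4d)]^{d-1})$. On each, take the point whose first $d-1$ coordinates equal $1/2$. Center there an ellipsoid (or box) of volume $s$ with $d-1$ axes of length $1/(4d)$ in the hyperplane. This gives $M\asymp h^{-d}$ sets, each within distance $Cs$ of its hyperplane.

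If two hyperplanes are parallel, then the sets are disjoint for large $N$. Otherwise their intersection confines some $y_k$, $k<d$, given the other coordinates among the first $d-1$, to an interval of length $Cs/h$. So all intersections have volume at most $CsN^{-\gamma}$. By Chernoff's bound, with probability tending to one, $|x_R|^2\le2K$ and $\langle\theta_R,\theta_{R'}\rangle\le CN^{-\gamma}$ for all $R\ne R'$. For a fixed $j>d/\gamma$ we get $\lambda_j\le2$. Unless $r\ge N^d$, Theorem 4(a) now gives $r\ge N^{d(\beta-\gamma)-o(1)}$. As $\gamma$ is arbitrarily small, the claim follows. $\square$

The proof of Theorem 4 needs two more lemmas. In both, $L\ge\log(4rN)$ is an integer and $b:=15\sqrt L$. The first is the factorization argument of Gouveia, Parrilo and Thomas (2013), normalized under a Gaussian measure.

LEMMA 3. *There are a set $\Gamma\subset\mathbf R^N$ with $\mathbb P(G\notin\Gamma)\le2e^{-L}$ and a measurable function $V$, with values in the symmetric matrices of some order $\rho\le r+1$, such that*
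$$0\preceq V\preceq e^{2L}I,\qquad\mathbb EV(G)\preceq I,$$
*and the following holds. For every $x\notin A$ there are $U\succeq0$ and $u\in\mathbf R^N$ with $\operatorname{tr}U\le1$, $|u|\le1$, $\langle u,x\rangle=1/b$ and*
$$\operatorname{tr}(UV(g))=(1-\langle u,g\rangle)1_\Gamma(g)\in[0,2]\qquad\text{for all }g.\tag{3}$$
*If the test is linear, then $V$ is diagonal.*

PROOF. Let $\Omega:=\{(y,z):H(y,z)\succeq0\}$. The range of $H$ at a relative interior point of $\Omega$ contains its range at every point of $\Omega$. Compress $H$ to this range and restrict it to the affine hull of $\Omega$. The constraint is now strictly feasible. By semidefinite duality, every affine function that is nonnegative on $\Omega$ equals $\operatorname{tr}(U_0\tilde H)$ there, for some $U_0\succeq0$, where $\tilde H:=\operatorname{diag}(H,1)$.

Choose a feasible $z$ at each vertex of $Q$ and interpolate over a triangulation. This gives a continuous feasible choice $z(y)$ on $Q$. Put $V'(g):=\tilde H(g/b,z(g/b))$ for $g\in bQ$, and $V'(g):=0$ otherwise. Let $\Sigma:=\mathbb EV'(G)$. By continuity, all values of $V'$ vanish on the kernel of $\Sigma$. We may thus restrict to the range of $\Sigma$, of dimension $\rho$, and define
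$$V'':=\Sigma^{-1/2}V'\Sigma^{-1/2},\qquad\Gamma:=\{g\in bQ:\operatorname{tr}V''(g)\le\rho e^L\},\qquad V:=V''1_\Gamma.$$
The bound on $\mathbb P(G\notin\Gamma)$ follows from Lemma 1 and Markov's inequality. The bounds on $V$ follow from $\mathbb EV''(G)=I$ and $\rho\le e^L$.

Given $x$, take $w$ from Lemma 1 and let $U_0$ represent $1-\langle w,y\rangle$. Set $u:=w/b$ and $U:=\Sigma^{1/2}U_0\Sigma^{1/2}$. The symmetry of $Q$ gives the range $[0,2]$ in (3), as well as $\operatorname{tr}U=\mathbb E(1-\langle u,G\rangle)1_{bQ}(G)\le1$. The construction of $V$ preserves diagonal matrices. $\square$

Write $P_\tau f(z):=\mathbb Ef(z+\sqrt\tau Z)$. The recursion in the next proof is due to Kothari and Lin (2026), who use it on the discrete cube.

LEMMA 4. *Let $m:=3L$. There is a smooth function $B$ on $\mathbf R^N$ with bounded derivatives, whose values are linear maps from $\mathbf R^\rho$ into a Hilbert space, such that $0\preceq P_1V-B^*B\preceq e^{-2L}I$ and, for all $j\ge1$,*
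$$\sum_{i_1,\dots,i_j}(\partial_{i_1}\cdots\partial_{i_j}B)^*(\partial_{i_1}\cdots\partial_{i_j}B)\preceq j!\,m^{j+1}P_1V.\tag{4}$$

PROOF. Set $V_0:=V$ and, for $k=1,\dots,m$,
$$S_k:=P_{1/m}(V_{k-1}^{1/2}),\qquad V_k:=P_{1/m}V_{k-1}-S_k^2.$$
Then $V_k$ is the variance of a random symmetric matrix, so $0\preceq V_k\preceq P_{1/m}V_{k-1}$. If $V_{k-1}\preceq vI$ everywhere, then
$$V_k\preceq P_{1/m}\big[(V_{k-1}^{1/2}-\tfrac12\sqrt v\,I)^2\big]\preceq\tfrac v4I.$$
Hence $V_m\preceq4^{-3L}e^{2L}I\preceq e^{-2L}I$. Telescoping gives $P_1V=\sum_kP_{1-k/m}(S_k^2)+V_m$. Let $B(z)$ map $a\in\mathbf R^\rho$ to the square-integrable random vector $(S_k(z+\sqrt{1-k/m}\,Z)a)_{k\le m}$. Then $B^*B=P_1V-V_m$.

For bounded vector-valued $f$ and a multi-index $\alpha$ of order $j$, we have $\partial^\alpha P_\tau f(z)=\tau^{-j/2}\mathbb E[f(z+\sqrt\tau Z)\mathrm{He}_\alpha(Z)]$. The Hermite polynomial $\mathrm{He}_\alpha$ has squared norm $\alpha!$, and $\alpha$ arises from $j!/\alpha!$ index sequences. So Bessel's inequality gives
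$$\sum_{i_1,\dots,i_j}|\partial_{i_1}\cdots\partial_{i_j}P_\tau f|^2\le j!\,\tau^{-j}P_\tau|f|^2.$$
Applying this to $f=V_{k-1}^{1/2}a$ bounds the left side of (4) by $j!\,m^j\sum_kP_{1-(k-1)/m}V_{k-1}$. Each of the $m$ summands is at most $P_1V$. $\square$

PROOF OF THEOREM 4. In part (b) take $j=2$. Put
$$L:=\lceil C_0j\log(jrN)\rceil,\qquad t:=b\sqrt K,\qquad\delta:=5e^{-L/4}.$$
Since $t\le15\sqrt{LN}$, a sufficiently large universal $C_0$ ensures $L\ge\log(4rN)$ and
$$\delta\le(20t)^{-2j}.\tag{5}$$
We write $|\cdot|$ also for the Hilbert–Schmidt norm, and $\|\cdot\|_p$ for the $L^p$ norm under the law of $Z$.

Fix one of the resolved vectors $x$, with direction $\theta$, and take $u,U$ from Lemma 3. Define
$$F:=BU^{1/2},\qquad\zeta:=\langle\theta,Z\rangle,\qquad\mu:=\langle u,\theta\rangle=\frac1{b|x|}\ge\frac1t.$$
Equation (3) and Lemma 4 give the pointwise bounds
$$|F|^2\le2,\qquad\sum_i|\partial_iF|^2\le2m^2,\tag{6}$$
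and the representation
$$|F(z)|^2=1-\langle u,z\rangle+\eta(z),\qquad\|\eta\|_2\le\delta.\tag{7}$$
Indeed, by the inequalities of Jensen and Hölder,
$$\|\eta\|_2\le\big(\mathbb E(1-\langle u,G\rangle)^4\big)^{1/4}(2e^{-L})^{1/4}+e^{-2L}\le\delta.$$

*The first derivative.* Gaussian integration by parts and (7) give $2\mathbb E\langle F,\partial_\theta F\rangle=\mathbb E\zeta|F|^2\le-\mu+\delta\le-\mu/2$. By (6) and the Cauchy–Schwarz inequality,
$$\|\partial_\theta F\|_2^2\ge\mu^2/32.\tag{8}$$

*Higher derivatives.* We claim that for $j\ge2$,
$$\|\partial_\theta^jF\|_2^2\ge j!\,(Ct)^{-(4j-4)}.\tag{9}$$
Let $h_i:=\mathrm{He}_i/\sqrt{i!}$ and expand $F(Z)=\sum_ih_i(\zeta)F_i$, where $F_i$ depends only on the component of $Z$ orthogonal to $\theta$. For $\tilde F:=\sum_{i<j}h_i(\zeta)F_i$, the identity $h_i'=\sqrt i\,h_{i-1}$ gives
$$\|\partial_\theta^jF\|_2^2\ge j!\,\|F-\tilde F\|_2^2.\tag{10}$$

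Let $\Psi:=\sum_{i\le2j-2}h_i(2t)h_i(\zeta)$. Then $\mathbb E\varphi(\zeta)\Psi=\varphi(2t)$ for every polynomial $\varphi$ of degree at most $2j-2$. From $|\mathrm{He}_i(v)|\le(|v|+\sqrt i)^i$ and $i!\ge(i/e)^i$ we get $|h_i(2t)|\le(5t)^i$, so $\|\Psi\|_2\le2(5t)^{2j-2}$.

The conditional expectation of $|\tilde F|^2$ given $\zeta$ is a nonnegative polynomial of degree at most $2j-2$. Thus $\mathbb E|\tilde F|^2\Psi\ge0$. On the other hand, (7) and (5) give
$$\mathbb E|F|^2\Psi\le1-2t\mu+\delta\|\Psi\|_2\le-\tfrac12.$$
Consequently,
$$\tfrac12\le\mathbb E(|\tilde F|^2-|F|^2)\Psi\le\|F-\tilde F\|_2\,\big(\|F\Psi\|_2+\|\tilde F\Psi\|_2\big).$$
Here $\|F\Psi\|_2\le\sqrt2\|\Psi\|_2$. Gaussian hypercontractivity states that $\|\varphi\|_4\le3^{k/2}\|\varphi\|_2$ for polynomials of degree $k$. As $F_i$ is independent of $\zeta$ and $\|F_i\|_2\le\sqrt2$, we obtain
$$\|\tilde F\Psi\|_2\le\sqrt2\sum_{i<j}\|h_i\|_4\|\Psi\|_4\le C^j\|\Psi\|_2.$$
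So $\|F-\tilde F\|_2\ge(Ct)^{-(2j-2)}$, and (9) follows from (10).

*Summation over the alternatives.* If vectors $\phi_a$ have a Gram matrix with largest eigenvalue $\lambda$, then $\sum_a|J\phi_a|^2\le\lambda|J|^2$ for every linear map $J$ into a Hilbert space. We use this for $J=\nabla^jB(Z)$, acting on tensors of order $j$. Taking traces in (4) and using $\mathbb EP_1V(Z)=\mathbb EV(G)\preceq I$ gives
$$\sum_a\mathbb E|\nabla^jB(Z)\phi_a|^2\le\lambda\,j!\,m^{j+1}(r+1).\tag{11}$$
Each $U^{1/2}$ has operator norm at most 1, so (11) remains true when $B$ is replaced in the $a$th term by the function $F$ belonging to $x_a$. Take $\phi_a=\theta_a^{\otimes j}$ and insert (8) or (9). Since $t^2=225LK$ and $m=3L$, part (a) follows.

*Removing the diagonal.* For part (b), let
$$\mathcal D:=\sum_{i\ne k}\theta_i\theta_k\partial_i\partial_k,\qquad\psi:=\sum_{i\ne k}\theta_i\theta_kZ_iZ_k.$$
The variable $\psi$ is orthogonal to affine functions and $\|\psi\|_2\le\sqrt2$. So (7) and integration by parts give
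$$\delta\ge\tfrac12\mathbb E\psi|F|^2=\tfrac12\mathbb E\,\mathcal D(|F|^2)=\mathbb E\langle F,\mathcal DF\rangle+\|\partial_\theta F\|_2^2-\sum_i\theta_i^2\|\partial_iF\|_2^2.$$
Now $\theta_i=b\mu x_i$. By (6), the last sum is at most $2m^2b^2\mu^2\max_ix_i^2$, which is at most $\mu^2/128$ if the constant in the hypothesis is small. Also $\delta\le\mu^2/128$ by (5). Together with (8) this gives $\mathbb E\langle F,\mathcal DF\rangle\le-\mu^2/64$, whence $\|\mathcal DF\|_2^2\ge ct^{-4}$.

Apply (11) with $j=2$ and with $\phi_a$ the off-diagonal part of $\theta_a^{\otimes2}$. The result is $M\le C\lambda^\circ t^4m^3r\le C\lambda^\circ K^2L^5r$. $\square$

PROOF OF THEOREM 1(b). Use the notation of the last proof with $j=1$. Now $V$ is diagonal. Put $v_k:=\mathbb E[GV_{kk}(G)]$ for $k\le\rho$. Since $0\le V_{kk}\le e^{2L}$ and $\mathbb EV_{kk}(G)\le1$,
$$|v_k|\le3\sqrt L+e^{2L}\mathbb E(G_1-3\sqrt L)_+\le4\sqrt L.$$
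For $x\in\mathcal X$, multiply (3) by $\langle\theta,G\rangle$ and take expectations:
$$\sum_kU_{kk}\langle\theta,v_k\rangle\le-2\mu+\sqrt2\,\delta\le-\mu.$$
As $U_{kk}\ge0$ and $\operatorname{tr}U\le1$, some $k$ has $|\langle\theta,v_k\rangle|\ge\mu\ge|v_k|/(60L\sqrt K)$. The nonzero $v_k$ form the required set. $\square$

PROOF OF PROPOSITION 2. By induction on $\ell$, the pixel of $D_\ell(i,a,h)$ in column $i+k$ lies within $\ell$ rows of $a+hk2^{-\ell}$. So only $O(n)$ values of $a$ give a line or window that meets the square. For each $\ell$ there are $O(n)$ pairs $(i,h)$. Hence there are $O(n^2\log n)$ lines and windows, each handled in constant time, and (2) gives the stated counts. If the constant $C$ in Theorem 2 is at least $2C_1$, then $s\le\sigma\le\log^{-3}N$. In particular, there are at most $N^3$ windows.

The statistic for $W$ is linear in $\xi$, with coefficients $1_W(X_k)-\#W/N$. These sum to zero, and their squares sum to at most $\#W$. By Hoeffding's inequality, a deviation from the mean by more than $3\sqrt{\#W\log N}$ in a given direction has probability at most $N^{-9/2}$. This proves the claim about the level.

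Next we show that a convex set of area at most $\sigma$ is covered by $C\log N$ windows. Let $\Delta$ be its diameter and $\omega\le\Delta$ its width perpendicular to a diameter. Convexity gives $\Delta\omega\le2\sigma$. After interchanging the axes if necessary, the diameter has slope $a_1\in[-1,1]$. Let $\ell\ge0$ be least with $2^\ell\ge n\min(\Delta,1)$, and let $h$ be an integer nearest to $a_12^\ell$. The set meets at most two dyadic blocks of $2^\ell$ columns. In each block it is covered by $C(n\omega+\log N)$ consecutive lines $D_\ell(i,a,h)$. If $\ell\ge1$, then $n\omega\le2/\Delta\le4n2^{-\ell}$, and if $\ell=0$, then $n\omega\le1$. A window consists of $n2^{-\ell}\ge1$ consecutive lines, so $C\log N$ windows suffice.

It follows that each $R^-$ of Lemma 2 meets some window $W$ in area at least $cs/\log N$. There are polynomially many sets involved and $Ns\ge\log^6N$. So with probability tending to one, for all pairs in Lemma 2 and their windows,
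$$\#(W\cap R^-)\ge cNs/\log N,\qquad\#W\le2N\sigma,\qquad\#R^+\le CNs.$$
For $R^-\subset R\subset R^+$ and large $N$, the mean of the statistic for $W$ is then
$$2(p-q)\Big(\#(W\cap R)-\frac{\#W\,\#R}N\Big)\ge\frac{c\sqrt{KNs}}{\log N}\ge c\sqrt{C_1N\sigma\log N},$$
where we used $\sigma\le\log^{-3}N$ and (2). For large $C_1$ this exceeds $6\sqrt{\#W\log N}$, which is twice the critical value. Hence $x_R$ is resolved, and the power is at least $1-N^{-9/2}$. $\square$
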